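# The local theory of free noncommutative functions at an arbitrary point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klep, Vinnikov and Volčič proved a local–global rank principle and constructed meromorphic germs at scalar points, and proved Hermite interpolation at semisimple points. We treat every matrix point. We determine the algebras of formal, analytic and uniformly analytic germs, and prove the rank principle at every point. In two or more variables, we show that the meromorphic germs form a simple Artinian ring. We also characterize the points at which Hermite interpolation holds and give a degree bound that is exact at every semisimple point.

## 1. Introduction

We work over $\mathbb C$ and fix the number $g\ge1$ of variables. A *point* of size $s$ is a tuple $Y\in\mathrm M_s(\mathbb C)^g$. We write $\mathcal O_Y^{\rm f}\supset\mathcal O_Y^{\rm a}\supset\mathcal O_Y^{\rm ua}$ for the algebras of formal, analytic and uniformly analytic noncommutative (nc) germs at $Y$, as in [KVV]. The symbol $\#$ stands for any of $\rm f,a,ua$. The *$L$-jet* of $f$ at $Y$ is the family of nc differentials $(\Delta_Y^\ell f)_{0\le\ell\le L}$.

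### Previously known results

Klep, Vinnikov and Volčič [KVV] proved the following.

* If $Y$ is **scalar**, then $\mathcal O_Y^{\rm a}$ and $\mathcal O_Y^{\rm ua}$ have universal skew fields of fractions, consisting of meromorphic germs. The inner rank of a matrix over these rings is the largest normalized rank of its values near $Y$ [KVV, §5].
* If $Y$ is **semisimple**, then every $L$-jet at $Y$ is the jet of a polynomial. The degree bound given there has order $L^2\log L$. Moreover, two semisimple points have isomorphic germ algebras if and only if they generate isomorphic matrix algebras [KVV, §6].
* If $Y$ is **irreducible** of size $s$, then $\mathcal O_Y^\#\cong\mathrm M_s(\mathcal A)$ for a prime algebra $\mathcal A$. The structure of $\mathcal A$ is left open [KVV, §7].

Agler and McCarthy asked whether $f(Y)$ must lie in the algebra generated by $Y$, and found a counterexample at $Y=(E_{12},E_{11})$; see [AM1, §7] and [AM2, Example 3.10]. So interpolation can fail at non-semisimple points.

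More recently, Augat, Martin and Shamovich [AMS] obtained universal skew fields of fractions, and an evaluation criterion for fullness, on row balls centred at the origin; see also [AMST]. Realizations about a matrix centre are developed in [KMT]. To my knowledge, the results above are the best available on the questions treated here.

### The data attached to a point

A *morphism* $S:X\to X'$ is a matrix with $SX_j=X'_jS$ for all $j$. Thus points are finite-dimensional modules over the free algebra; we include the point of size $0$. An *extension* of $X'$ by $X$ is a point similar to some $\left(\begin{smallmatrix}X&Z\\0&X'\end{smallmatrix}\right)$.

A set of points is *wide* if it is closed under similarity, extensions, and kernels and cokernels of morphisms between its members. Let $\mathcal W(Y)$ be the smallest wide set containing $Y$. It is an abelian category whose objects have finite length.

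Let $B_1,\dots,B_h$ be the distinct composition factors of $Y$ **in the category $\mathcal W(Y)$**. We call them the *bricks* of $Y$. Write $d_i$ for the size of $B_i$ and $m_i$ for its multiplicity, so that $s=\sum m_id_i$. By Schur's lemma,
$$\dim\operatorname{Hom}(B_i,B_j)=\delta_{ij}.\tag{1}$$
Conversely, if $Y$ is an iterated extension of points satisfying (1), these points are its bricks [Rin]. The bricks of a semisimple point are its irreducible summands. The reducible point $(E_{12},E_{11})$ has scalar commutant, so it is its own brick.

Let $Q$ be the quiver with vertices $1,\dots,h$ and
$$(g-1)d_id_j+\delta_{ij}\quad\text{arrows from }j\text{ to }i.$$
Let $\Lambda$ be its path algebra, with $e_i\Lambda e_j$ spanned by the paths from $j$ to $i$. Let $\Lambda^{\rm f}$ be the algebra of formal series $F=\sum_wF_ww$ over paths. Let $\Lambda^{\rm ua}$ consist of the series with $|F_w|\le c^{|w|+1}$ for some $c$. The intermediate algebra $\Lambda^{\rm a}$ is defined in Section 3.

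A *labelled matrix* has a vertex $i_p$ attached to each row and a vertex $j_q$ to each column, and its $(p,q)$ entry lies in $e_{i_p}\Lambda^\#e_{j_q}$. Let $\mathbf d$ be the list in which vertex $i$ occurs $d_i$ times. Write $\mathrm M_{\mathbf d}(\Lambda^\#)$ for the algebra of matrices with rows and columns labelled by $\mathbf d$.

### New results

In all four theorems, $Y$ is an **arbitrary** point of size $s\ge1$.

**Theorem 1 (structure).** *There are isomorphisms*
$$\Theta:\mathcal O_Y^\#\longrightarrow\mathrm M_{\mathbf d}(\Lambda^\#),\qquad \#\in\{\rm f,a,ua\},$$
*compatible with the inclusions. Two points have isomorphic germ algebras if and only if their multisets $\{d_1,\dots,d_h\}$ agree.*

In particular, the algebra $\mathcal A$ left undetermined in [KVV] is the algebra of germs at the origin in $(g-1)s^2+1$ variables.

Now let $\mathcal O$ be $\mathcal O_Y^{\rm a}$ or $\mathcal O_Y^{\rm ua}$, and let $A$ be a matrix over $\mathcal O$. Let $\operatorname{rk}_nA$ be the largest rank of $A(X)$ on a sufficiently small neighbourhood of $Y^{\oplus n}$ in $\mathrm M_{ns}(\mathbb C)^g$. Define
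$$\rho_Y(A)=\min\{\operatorname{rk}E(Y):\ A=GEH,\ E^2=E\},$$
where $G,E,H$ are matrices over $\mathcal O$.

**Theorem 2 (rank principle).** *We have $\operatorname{rk}_nA\le n\rho_Y(A)$ for all $n$, with equality for all sufficiently large $n$.*

For scalar $Y$ the ring $\mathcal O$ is local, so $\rho_Y$ is the inner rank and we recover the rank principle of [KVV]. Our proof does not use that result.

Call a $k\times k$ matrix $M$ over $\mathcal O$ *$Y$-full* if $\rho_Y(M)=ks$. Consider sequences $(u_n)$, where $u_n$ is an $ns\times ns$ matrix of ordinary meromorphic germs at $Y^{\oplus n}$. Let $\mathcal P$ be the ring of such sequences modulo those that are eventually zero.

By Theorem 2, $\mathcal O$ embeds in $\mathcal P$, and the $Y$-full matrices are exactly the square matrices that become invertible there. The *meromorphic nc germs at $Y$* are the elements $cM^{-1}b\in\mathcal P$, where $M$ is $Y$-full and $c,b$ are a row and a column over $\mathcal O$.

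**Theorem 3 (meromorphic germs).** *Let $g\ge2$ and $\gamma=\gcd(m_1,\dots,m_h)$. The meromorphic nc germs at $Y$ form a ring $\mathcal M_Y\cong\mathrm M_{s/\gamma}(\mathbb D)$, where $\mathbb D$ is a skew field. It is the universal localization of $\mathcal O$ at the $Y$-full matrices.*

For scalar $Y$, this is the universal skew field of fractions of [KVV].

The *length* of a matrix tuple is the least $\lambda$ such that words of length at most $\lambda$ span the unital algebra it generates.

**Theorem 4 (Hermite interpolation).**

**(a)** *The following are equivalent.*

1. *For every $L$, the $L$-jet of every formal germ at $Y$ is the $L$-jet of a polynomial.*
2. *For every $f\in\mathcal O_Y^{\rm ua}$, the value $f(Y)$ lies in the unital algebra generated by $Y$.*
3. *All bricks of $Y$ are irreducible.*

**(b)** *In that case degree at most $(L+1)(\lambda+1)-1$ suffices, where $\lambda$ is the length of $Y$. This bound is optimal for every semisimple $Y$ and every $L$.*

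**(c)** *For every $Y$ there is a single germ $\theta\in\mathcal O_Y^{\rm ua}$ such that every $L$-jet at $Y$, for every $L$, is the jet of a polynomial in $x_1,\dots,x_g,\theta$. The bound in (b) holds with $\lambda$ the length of $(Y,\theta(Y))$.*

Finite sets of points are covered by taking their direct sum. Since $\lambda\le2s\log_2s+4s-4$ by [Shi, Theorem 3], the degree bound is linear in $L$ with a constant independent of $g$.

### Sources of ideas

For semisimple points, $Q$ is the local quiver of Le Bruyn and Procesi [LP]. In that case the formal part of Theorem 1 can also be derived from [KVV, §6] and the theory of quasi-free algebras [CQ], and I claim no novelty for it. The algebra $\Lambda^{\rm ua}$ appears in [Tod, HK]. Lemma 3.3 is a Kuranishi-type slice, made uniform in the matrix size.

Lemma 4.2 is a variant of known results on generic ranks for quivers; compare [CB]. Lemma 4.4 adapts Cohn's inertia theorem [Coh, §2.9]. Measuring inner rank by projective modules, and localizing accordingly, follows Schofield [Sch].

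## 2. Extension to kernels and cokernels

Let $\|X\|=\max_j\|X_j\|$, using the operator norm. The nc ball $\mathbb B_\varepsilon(Y)$ consists of all $X$ with $\|X-Y^{\oplus n}\|<\varepsilon$ for some $n$. A set is *open* if it is open in each size, and *uniformly open* if it contains an nc ball about each of its points.

We use the following standard facts from [KV, Chapters 2–5, 7 and Appendix A].

* **(F1)** A graded function on a set closed under direct sums is nc if and only if $Sf(X)=f(X')S$ for every morphism $S:X\to X'$. It extends uniquely to the similarity envelope of that set.
* **(F2)** A locally bounded nc function on an open set is holomorphic in each size.
* **(F3)** Formal germs at $Y$ are the nc functions on the set of iterated extensions of copies of $Y$. The multilinear map $\Delta_Y^\ell f(Z^1,\dots,Z^\ell)$ is the upper right block of $f$ at the block bidiagonal point with diagonal $Y,\dots,Y$ and superdiagonal $Z^1,\dots,Z^\ell$.
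* **(F4)** Suppose $X$ is block upper triangular with $L+1$ diagonal blocks, each a direct sum of copies of $Y$. Then $f(X)$ is determined by the $L$-jet of $f$ at $Y$.

An *f-domain* is a set containing the zero point and closed under similarity and extensions. It is an *a-domain* if it is open, and a *ua-domain* if it is uniformly open. A *$\#$-function* is an nc function on a $\#$-domain that is, respectively, arbitrary, locally bounded, or bounded on some nc ball about each point.

The off-diagonal block of an extension can be made arbitrarily small by a similarity. Hence the similarity envelope of an open nc set is closed under extensions. By (F1) and (F3), $\mathcal O_Y^\#$ is therefore the direct limit of the algebras of $\#$-functions on the $\#$-domains containing $Y$.

**Proposition 2.1.** *The smallest wide set containing a $\#$-domain $\Omega$ is a $\#$-domain. Every $\#$-function on $\Omega$ extends uniquely to a $\#$-function on it.*

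*Proof.* Let $\Omega'$ consist of the points $K$ that admit an exact sequence
$$0\to K\xrightarrow{\ \iota\ }M\xrightarrow{\ \phi\ }N,\qquad M,N\in\Omega.$$
It contains $\Omega$ and is closed under similarity and direct sums. Choose a linear left inverse $\pi$ of $\iota$. For any point $X$ of the size of $K$, put
$$M_X=M+\iota(X-K)\pi.$$
Then $M_X\iota=\iota X$ and $\phi M_X=N\phi$. So $X\in\Omega'$ whenever $M_X\in\Omega$.

Apply this to a direct sum of two such sequences. If $X=\left(\begin{smallmatrix}K_1&Z\\0&K_2\end{smallmatrix}\right)$, then $M_X=\left(\begin{smallmatrix}M_1&\iota_1Z\pi_2\\0&M_2\end{smallmatrix}\right)\in\Omega$. Hence $\Omega'$ is closed under extensions.

Next apply it to the $n$-fold direct sum of one sequence. We get
$$\|M_X-M^{\oplus n}\|\le\|\iota\|\,\|\pi\|\,\|X-K^{\oplus n}\|.\tag{2}$$
Thus $\Omega'$ is a $\#$-domain.

Let $f$ be a $\#$-function on $\Omega$. Since $f(M)$ preserves $\ker\phi$, we can define $f(K)$ by $\iota f(K)=f(M)\iota$. Any nc extension must satisfy this equation.

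We check that this definition respects every morphism $S:K_1\to K_2$. Taking $S=I$ will also show that it is independent of the chosen sequence. Put $\tilde S=\iota_2S\pi_1$ and $Z=\tilde SM_1-M_2\tilde S$. Then
$$Z\iota_1=\iota_2(SK_1-K_2S)=0,$$
so $Z=Z'\phi_1$ for some tuple $Z'$. Consequently $I\oplus\phi_1$ is a morphism
$$\begin{pmatrix}M_2&Z\\0&M_1\end{pmatrix}\longrightarrow\begin{pmatrix}M_2&Z'\\0&N_1\end{pmatrix}$$
between points of $\Omega$.

The first point is the conjugate of $M_2\oplus M_1$ by $\left(\begin{smallmatrix}I&\tilde S\\0&I\end{smallmatrix}\right)$. So the upper right block of $f$ there is $\tilde Sf(M_1)-f(M_2)\tilde S$. By (F1), this block has the form $D\phi_1$. Multiplying on the right by $\iota_1$ gives $\iota_2Sf(K_1)=\iota_2f(K_2)S$, as required.

The formula $f(X)=\pi f(M_X)\iota$ and estimate (2) show that the extension is a $\#$-function.

Transposing all matrices gives the same result for cokernels. Alternate the two constructions and take the union. This union is the smallest wide set containing $\Omega$. ∎

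Thus $\mathcal O_Y^\#$ is also the direct limit over the *wide* $\#$-domains containing $Y$. In particular, every germ at $Y$ has a value at every point of $\mathcal W(Y)$, and these values respect morphisms.

Put $B=B_1\oplus\dots\oplus B_h$. Wide sets are closed under direct summands, so a wide set contains $Y$ if and only if it contains $B$. Hence, canonically,
$$\mathcal O_Y^\#=\mathcal O_B^\#.\tag{3}$$

## 3. Proof of Theorem 1

### Series on a quiver

A representation $T$ of $Q$ with dimension vector $\mathbf n$ consists of spaces $T_i=\mathbb C^{n_i}$ and maps $T_a:T_j\to T_i$ for the arrows $a:j\to i$. Put $\|T\|=\max_a\|T_a\|$. Let $\mathfrak m\subset\Lambda$ be the ideal generated by the arrows. We call $T$ *nilpotent* if a power of $\mathfrak m$ annihilates it.

A *neighbourhood* is a set of representations that is closed under direct sums and, in each dimension vector, is open and contains $0$. A *ball* is a neighbourhood of the form $\{\|T\|<\varepsilon\}$. Every nilpotent representation is isomorphic to arbitrarily small ones.

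Write $F^{(\ell)}$ for the part of degree $\ell$ of a series $F$. Define $\Lambda^{\rm a}$ to consist of the $F$ for which some neighbourhood $\mathcal D$ satisfies
$$\sum_\ell\sup_{T\in\mathcal K}\|F^{(\ell)}(T)\|<\infty\quad\text{for all compact }\mathcal K\subset\mathcal D.$$
This is an algebra containing $\Lambda^{\rm ua}$. Elements of $\Lambda^{\rm ua}$ converge uniformly and are bounded on a ball.

A family of maps $F(T):T_j\to T_i$ is *natural* if it commutes with morphisms of representations.

**Lemma 3.1.** *A natural family on the nilpotent representations is given by a unique series in $e_i\Lambda^{\rm f}e_j$. A holomorphic natural family on a neighbourhood is given, on a smaller neighbourhood, by a series in $e_i\Lambda^{\rm a}e_j$. If the family is bounded on a ball, the series lies in $\Lambda^{\rm ua}$ and represents it on that ball.*

*Proof.* Evaluate the family on the representation $\Lambda e_j/\mathfrak m^ke_j$ and apply the result to $e_j$. These elements are compatible as $k$ varies, so they define a series. Every vector in $T_j$, for $T$ nilpotent, is the image of $e_j$ under a morphism from such a representation. This proves the first assertion.

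Now let $F$ be holomorphic and natural on $\mathcal D$. It determines a natural family on the nilpotent representations, and hence a series. The set
$$\mathcal D_0=\{T:\ tT\in\mathcal D\text{ for all }|t|\le1\}$$
is a neighbourhood. For $T\in\mathcal D_0$ write $F(tT)=\sum G_\ell t^\ell$.

For small square matrices $J$ we have $F(T\otimes J)=\sum G_\ell\otimes J^\ell$. This holds for diagonalizable $J$ by naturality, and in general by continuity. Taking small multiples of nilpotent Jordan blocks gives $G_\ell=F^{(\ell)}(T)$. Cauchy's estimates give the required convergence on $\mathcal D_0$. If $\mathcal D$ is a ball, then $\mathcal D_0=\mathcal D$.

Finally, suppose $\|F(T)\|\le c$ whenever $\|T\|\le\varepsilon$. Give $\Lambda e_j/\mathfrak m^ke_j$ the orthonormal basis of paths, so that arrows act as contractions. After scaling the arrows by $\varepsilon$, the number $\varepsilon^{|w|}F_w$ is a matrix entry of the value of $F$, for $|w|<k$. Thus $|F_w|\le c\varepsilon^{-|w|}$. ∎

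For a path $u$, define the *transductions*
$$\tau_uF=\sum_wF_{uw}w,\qquad \tau'_uF=\sum_wF_{wu}w.$$

**Lemma 3.2.** *The algebra $\Lambda^\#$ is closed under transductions. A labelled matrix over $\Lambda^\#$ with equal row and column lists and invertible constant term is invertible over $\Lambda^\#$.*

*Proof.* The first assertion is clear for f and ua. Let $F\in\Lambda^{\rm a}$ converge on $\mathcal D$, and let $a:j\to i$ be an arrow. Add to $T\in\mathcal D$ a one-dimensional summand at vertex $i$, killed by all arrows. Give $a$ an additional entry $\alpha:T_j\to\mathbb C$, and call the result $T'$.

For $T$ in a compact subset of $\mathcal D$ and all sufficiently small $\alpha$, we have $T'\in\mathcal D$. Moreover, $\alpha\,(\tau_aF)^{(\ell)}(T)$ is a block of $F^{(\ell+1)}(T')$. So $\tau_aF\in\Lambda^{\rm a}$. For $\tau'_a$, use an additional entry $\mathbb C\to T_i$ instead. Longer paths follow by iteration.

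The second assertion follows from the Neumann series in the formal case. Otherwise apply Lemma 3.1 to $F(T)^{-1}$. This is defined on a neighbourhood, and in case ua it is bounded on a small ball. ∎

### A slice of uniform size

For $d_i\times d_j$ matrices $S$, put $\partial_{ij}S=SB_j-B_iS$. By (1), the image of $\partial_{ij}$ has codimension $(g-1)d_id_j+\delta_{ij}$ in $\mathrm M_{d_i\times d_j}(\mathbb C)^g$. Choose a basis $(C_a)$ of a complement, indexed by the arrows $a:j\to i$.

Choose also a complement of $\ker\partial_{ij}$. Let $\eta_{ij}$ be the linear map that kills the $C_a$ and inverts the restriction of $\partial_{ij}$ to this complement.

On $\bigoplus_i\mathbb C^{d_i}\otimes\mathbb C^{n_i}$ define
$$B_{\mathbf n}=\bigoplus_iB_i\otimes I_{n_i},\qquad C(T)=\sum_aC_a\otimes T_a,\qquad\Phi(T)=B_{\mathbf n}+C(T).$$
A morphism $\sigma:T\to T'$ gives the morphism $\Phi(\sigma)=\bigoplus I_{d_i}\otimes\sigma_i$.

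Let $\partial$ and $\eta$ act blockwise by $\partial_{ij}\otimes\mathrm{id}$ and $\eta_{ij}\otimes\mathrm{id}$. Their norms are bounded independently of the dimension vectors. Indeed, each linear map on the first tensor factor is a finite sum of two-sided multiplications by fixed matrices. For the same reason, $\|T\|$ and $\|C(T)\|$ are equivalent uniformly in $\mathbf n$.

**Lemma 3.3.** *There are $\varepsilon,c>0$, independent of the dimension vectors, with these properties.*

*(a) If $\|C(T)\|,\|C(T')\|<\varepsilon$, then every morphism $\Phi(T)\to\Phi(T')$ is $\Phi(\sigma)$ for a morphism $\sigma:T\to T'$.*

*(b) If $\|Z\|<\varepsilon$, then*
$$(I+U)(B_{\mathbf n}+Z)(I+U)^{-1}=\Phi(T),\qquad\|U\|\le\tfrac12,\quad\|T\|\le c\|Z\|,$$
*for some $U,T$ depending continuously on $Z$. If $Z=C(T_0)$, then $U=0$ and $T=T_0$.*

*(c) If $\mathbf n=(n,\dots,n)$ and $Z$ is strictly upper triangular in the second tensor factor, then $T$ in (b) is nilpotent.*

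*Proof.* (a) Write a morphism as $S=\bigoplus I\otimes\sigma_i+U$, where $U$ lies in the range of $\eta$. The equation $S\Phi(T)=\Phi(T')S$ reads
$$\partial U+\sum_{a:j\to i}C_a\otimes(\sigma_iT_a-T'_a\sigma_j)+UC(T)-C(T')U=0.$$
Applying $\eta$ gives $\|U\|\le2\varepsilon\|\eta\|\|U\|$. For small $\varepsilon$ this forces $U=0$. The equation then says that $\sigma$ is a morphism.

(b) We have $(I+U)(B_{\mathbf n}+Z)(I+U)^{-1}-B_{\mathbf n}=\partial U+N(U,Z)$, where
$$N(U,Z)=\big((I+U)Z-(\partial U)U\big)(I+U)^{-1}.$$
On $\|U\|\le\delta\le\frac12$, the Lipschitz constant of $N(\cdot,Z)$ is $O(\delta+\|Z\|)$, uniformly in $\mathbf n$. Also $N(0,Z)=Z$.

Choose $\delta$, and then $\varepsilon$, small enough. Then $U\mapsto-\eta N(U,Z)$ maps this ball into itself and is a $\frac12$-contraction. Its fixed point is continuous in $Z$ and satisfies $\|U\|\le2\|\eta Z\|$. It lies in the range of $\eta$, so $\eta\partial U=U$. Thus $\eta(\partial U+N(U,Z))=0$, which means that $\partial U+N(U,Z)=C(T)$ for a unique $T$. The remaining assertions of (b) follow.

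(c) The fixed-point iteration starting at $0$ stays strictly upper triangular in the second factor. So every $T_a$ is strictly upper triangular. ∎

### The isomorphism

By (3), a germ is represented by a $\#$-function $f$ on a wide $\#$-domain containing $B$.

If $T$ is nilpotent, then $\Phi(T)$ is an iterated extension of the $B_i$, so $f(\Phi(T))$ is defined. In case a, $f\circ\Phi$ is defined and holomorphic on a neighbourhood. In case ua, it is defined and bounded on a ball. To see this, pad $T$ by zeros to dimension vector $(n,\dots,n)$ and use closure under direct summands.

The blocks of $f\circ\Phi$ are natural families. By Lemma 3.1, we obtain a homomorphism
$$\Theta:\mathcal O_B^\#\to\mathrm M_{\mathbf d}(\Lambda^\#),\qquad\Theta f=f\circ\Phi.$$
The constant term of $\Theta f$ is $f(B)$.

Conversely, let $F\in\mathrm M_{\mathbf d}(\Lambda^\#)$. Choose a set $\mathcal D$ on which $\|C(T)\|<\varepsilon$, of the following kind:

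* in case f, the nilpotent representations in a ball;
* in case a, a neighbourhood on which $F$ converges as in the definition of $\Lambda^{\rm a}$;
* in case ua, a ball on which $F$ converges and is bounded.

Let $\Omega$ be the similarity envelope of $\Phi(\mathcal D)$. It is closed under direct sums. Define
$$f(S^{-1}\Phi(T)S)=S^{-1}F(T)S.$$
By Lemma 3.3(a), $f$ is well defined and respects morphisms. It defines a germ of class $\#$ at $B$:

* In case f, Lemma 3.3(c) shows that $\Omega$ contains all iterated extensions of copies of $B$.
* In case a, continuity in Lemma 3.3(b) shows that $\Omega$ is open and $f$ is locally bounded.
* In case ua, the estimates in Lemma 3.3(b) show that $\Omega$ contains an nc ball about $B$ on which $f$ is bounded.

For nilpotent $T\in\mathcal D$, the point $\Phi(T)$ is a direct summand of an iterated extension of copies of $B$. So the value of this germ there is $F(T)$, and $\Theta f=F$.

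If $\Theta f=0$, then $f\circ\Phi$ vanishes on a set $\mathcal D$ of the above kind, by Lemma 3.1. Hence $f$ vanishes on the corresponding $\Omega$ and is the zero germ. Thus $\Theta$ is an isomorphism.

By Lemma 3.2, the Jacobson radical of $\mathrm M_{\mathbf d}(\Lambda^\#)$ consists of the matrices with zero constant term. The quotient is $\prod_i\mathrm M_{d_i}(\mathbb C)$, so the ring determines the multiset $\{d_i\}$. Conversely, this multiset determines $Q$ and $\mathbf d$. ∎

## 4. A rank theorem for series on a quiver

In this section $Q$ may be any finite quiver, and $m_1,\dots,m_h$ any positive integers. A representation has *level $n$* if its dimension vector is $n\mathbf m$. The *weight* of a list of vertices $(k_1,\dots,k_l)$ is $\sum_qm_{k_q}$.

Let $A$ be a labelled matrix over $\Lambda^\#$. Let $\rho^\#(A)$ be the least weight of the middle list in a factorization $A=GH$ into labelled matrices over $\Lambda^\#$. For a representation $T$, the matrix $A(tT)$ has entries in $\mathbb C[[t]]$. Put
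$$r_n(A)=\max\{\operatorname{rk}_{\mathbb C((t))}A(tT):\ T\text{ of level }n\}.$$

**Proposition 4.1.** *We have $r_n(A)\le n\rho^\#(A)$ for all $n$, with equality for all sufficiently large $n$.*

The inequality is immediate. For the equality we use the following known theorem. It combines the description of noncommutative rank in [FR] with the regularity lemma of [IQS]; see also [DM].

**Blow-up theorem.** *Let $\mathcal B$ be a linear space of maps $\mathbb C^q\to\mathbb C^p$. Let $\delta$ be the maximum of $\dim V-\dim\mathcal BV$ over subspaces $V\subset\mathbb C^q$. The largest rank in $\mathcal B\otimes\mathrm M_n(\mathbb C)$ is at most $n(q-\delta)$, with equality for all sufficiently large $n$.*

### Polynomial matrices

Modules in this section are right modules. Write $\Lambda_0$ for the span of the $e_i$ and $\Lambda_1$ for the span of the arrows. For a $\Lambda_0$-module $V$ and a $\Lambda$-module $M$, put
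$$\operatorname{wt}V=\sum_im_i\dim Ve_i,\qquad\mu(M)=\operatorname{wt}(M/M\mathfrak m).$$
Let $P$ be a finite direct sum of modules $e_i\Lambda$. For a submodule $K\subset P$, let $K(T)$ be the image of $K\otimes_\Lambda T$ in $P\otimes_\Lambda T$.

**Lemma 4.2.** *Let $K\subset P$ be finitely generated. There is an integer $\kappa(K)$ such that $\dim K(T)\le n\kappa(K)$ at level $n$, with equality for some $T$ at every sufficiently large level. There is also a finitely generated submodule $J$ with*
$$K\subset J\subset P,\qquad\mu(J)\le\kappa(J)=\kappa(K).$$

*Proof.* Start with a finite presentation of $P/K$. Repeatedly introduce a new generator for a product of a generator and an arrow. This gives a presentation of degree at most one,
$$\bigoplus_jU_j\otimes e_j\Lambda\xrightarrow{\ \alpha\ }\bigoplus_iW_i\otimes e_i\Lambda\to P/K\to0,\qquad\alpha=\sum_i\alpha_i\otimes e_i+\sum_a\alpha_a\otimes a.$$
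Here $\alpha_i:U_i\to W_i$, and $\alpha_a:U_j\to W_i$ for $a:j\to i$.

Let $\mathcal B$ be the space of maps $\bigoplus U_j\otimes\mathbb C^{m_j}\to\bigoplus W_i\otimes\mathbb C^{m_i}$ spanned by all $\alpha_i\otimes\mathrm M_{m_i}$ and $\alpha_a\otimes\mathrm M_{m_i\times m_j}$. A generic element $\sum\alpha_i\otimes X_i+\sum\alpha_a\otimes X_a$ of $\mathcal B\otimes\mathrm M_n$ has all $X_i$ invertible. Right multiplication by $\bigoplus I\otimes X_i^{-1}$ turns it into some $\alpha(T)$. So the largest rank in $\mathcal B\otimes\mathrm M_n$ is the largest rank of $\alpha(T)$ at level $n$.

The space $\mathcal B$ is a bimodule over $\Gamma=\prod\mathrm M_{m_i}(\mathbb C)$. Replacing $V$ by $\Gamma V$ leaves $\mathcal BV$ unchanged, and $\mathcal BV$ is $\Gamma$-invariant. We may therefore take a maximizing subspace in the blow-up theorem with
$$V=\bigoplus U'_j\otimes\mathbb C^{m_j},\qquad\mathcal BV=\bigoplus W'_i\otimes\mathbb C^{m_i}.$$
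Put $\chi=\operatorname{wt}(W/W')-\operatorname{wt}(U/U')$. The theorem gives $\dim\operatorname{coker}\alpha(T)\ge n\chi$, with equality for some $T$ when $n$ is large. Since $\operatorname{coker}\alpha(T)\cong P(T)/K(T)$, the first assertion holds with $\kappa(K)=\mu(P)-\chi$.

The map $\alpha$ induces
$$\bar\alpha:\ P_1=\bigoplus(U_j/U'_j)\otimes e_j\Lambda\longrightarrow P_0=\bigoplus(W_i/W'_i)\otimes e_i\Lambda.$$
Its cokernel is a quotient $P/J$ of $P/K$. Schanuel's lemma gives $J\oplus P_0\cong P\oplus\operatorname{im}\bar\alpha$. Hence $J$ is finitely generated and
$$\mu(J)\le\mu(P)+\mu(P_1)-\mu(P_0)=\kappa(K).$$
Finally, $\dim\operatorname{coker}\bar\alpha(T)\ge n\chi$ by counting dimensions. So $\kappa(J)\le\kappa(K)$, and equality holds because $K\subset J$. ∎

Call $T$ of level $n$ *generic for $K$* if $\dim K(T)=n\kappa(K)$. At every large level this is a nonempty Zariski open condition. Define the submodule
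$$\overline K=\{v\in P:\ v\otimes T\subset K(T)\text{ for every }T\text{ generic for }K\}.$$

**Lemma 4.3.** *We have $K\subset\overline K$ and $\mu(\overline K)\le\kappa(K)$. Every endomorphism of $P$ preserving $K$ preserves $\overline K$. If $P$ is graded, with arrows of degree one, and $K$ is a graded submodule, then $\overline K$ is graded.*

*Proof.* Let $K'$ be generated by $K$ and a finite subset of $\overline K$. Choosing $T$ generic for both $K$ and $K'$ gives $\kappa(K')=\kappa(K)$. Lemma 4.2 gives $J\supset K'$ with $\mu(J)\le\kappa(J)=\kappa(K)$.

Then $J(T)=K(T)$ whenever $T$ is generic for $K$, so $J\subset\overline K$. Thus each finite subset of $\overline K/\overline K\mathfrak m$ lies in a $\Lambda_0$-submodule of weight at most $\kappa(K)$. This proves the bound.

The assertion about endomorphisms follows from the definition. For the grading, let $z\ne0$ and let $\zeta_z$ multiply elements of degree $\ell$ by $z^\ell$. The map $v\otimes\xi\mapsto\zeta_zv\otimes\xi$ is an isomorphism $P(zT)\to P(T)$ carrying $K(zT)$ onto $K(T)$. Hence $\overline K$ is invariant under all $\zeta_z$, and so is graded. ∎

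### Proof of Proposition 4.1 for formal series

Put $r=\sup_nr_n(A)/n$. Let $P=\bigoplus_pe_{i_p}\Lambda$ correspond to the rows of $A$, and let $v_q=\sum_\ell v_q^{(\ell)}$ be the columns of $A$.

Grade the $\Lambda$-module $P[t]/(t^N)$ by giving $t$ degree $-1$. Let $K_N$ be its submodule generated by the elements
$$t^j\sum_\ell t^\ell v_q^{(\ell)},\qquad j\ge0.$$
It is graded and $t$-invariant, and $K_N(T)$ is the image of $A(tT)$ modulo $t^N$. If the nonzero Smith invariants of $A(tT)$ are $t^{\nu_1},t^{\nu_2},\dots$, then
$$\dim K_N(T)=\sum_i\max(N-\nu_i,0).\tag{4}$$
In particular, $\kappa(K_N)\le rN$.

**Step 1: factorization modulo $\mathfrak m^k$.** Fix $k$ and put $\bar P=P/P\mathfrak m^k$. This space is finite-dimensional. For large $N$, let $J=\overline{K_N}$. By Lemma 4.3, $J$ is graded and $t$-invariant, and $\mu(J)\le rN$.

For $0\le j\le N-k$, let $V_j\subset\bar P$ be obtained from the homogeneous component $J_{-j}$ by replacing $t$ with $1$ and discarding paths of length at least $k$. Then $V_0$ contains the columns of $A$ modulo $\mathfrak m^k$. Multiplication by $t$ and by arrows gives
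$$V_j\subset V_{j+1},\qquad V_{j+1}\Lambda_1\subset V_j\qquad(0\le j<N-k).$$
The space $V_j/V_{j+1}\Lambda_1$ is a quotient of $J_{-j}/J_{-j-1}\Lambda_1$, which is the component of degree $-j$ of $J/J\mathfrak m$. Therefore
$$\sum_{j=0}^{N-k-1}\operatorname{wt}(V_j/V_{j+1}\Lambda_1)\le rN.$$

The chain $(V_j)$ increases strictly at most $\dim\bar P$ times. At every other index, $V_j$ is a submodule and the corresponding summand is $\mu(V_j)$. So some submodule $V_j$ satisfies
$$\mu(V_j)\le\frac{rN}{N-k-\dim\bar P}.$$
For large $N$, integrality gives $\mu(V_j)\le r$.

By Nakayama's lemma, $V_j$ has a labelled list of generators of weight at most $r$. Thus $A\equiv GH$ modulo $\mathfrak m^k$, with a middle list of weight at most $r$.

**Step 2: passage to the limit.** There are finitely many lists of weight at most $r$, so one list works for all $k$. For that list, $A=GH$ is a system of polynomial equations in the countably many coefficients of $G$ and $H$.

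Every finite subsystem is solvable, so the equations lie in a maximal ideal. Its residue field has countable dimension over $\mathbb C$, and hence equals $\mathbb C$. The whole system is therefore solvable. So $\rho^{\rm f}(A)\le r$, and consequently $r=\rho^{\rm f}(A)$ is an integer.

**Step 3: all large levels.** Suppose $\kappa(K_{N+1})-\kappa(K_N)\le r-1$ for all $N\ge0$, where $K_0=0$. Letting $N\to\infty$ in (4) gives $r_n(A)\le n(r-1)$ for all $n$, a contradiction. So one of these differences is at least $r$.

For that $N$ and any large $n$, choose $T$ generic for both $K_N$ and $K_{N+1}$. Then
$$\operatorname{rk}A(tT)\ge|\{i:\nu_i\le N\}|=\dim K_{N+1}(T)-\dim K_N(T)\ge nr.\qquad∎$$

### Convergent factorizations

The next lemma completes the proof of Proposition 4.1.

**Lemma 4.4.** *Let $R=\Lambda^\#$. If a labelled matrix $A$ over $R$ factors over $\Lambda^{\rm f}$, then it factors over $R$ with the same middle list.*

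*Proof.* We use Lemma 3.2, the product rule
$$\tau_u(FF')=\tau_u(F)F'+\sum_{u=u'u'',\ |u''|\ge1}F_{u'}\,\tau_{u''}(F'),\tag{5}$$
and its mirror image for $\tau'_u$.

*First we make $H$ convergent.* Among factorizations $A=GH$ with the given middle list, choose one for which the set $\mathcal I$ of rows of $H$ that lie over $R$ is largest. Suppose $\mathcal I$ is not the set of all rows. The columns of $G$ outside $\mathcal I$ are not all zero, since otherwise the corresponding rows of $H$ could be replaced by zero.

Choose a shortest path $u$ occurring in those columns, say in $G_{pq}$. Let $\beta$ be the result of applying $\tau_u$ to row $p$ of $G$. By (5) and minimality, $\tau_u(A_{p\bullet})-\beta H$ is a linear combination of transductions of the rows in $\mathcal I$. Hence $\beta H$ lies over $R$.

The entry $\beta_q$ has nonzero constant term. So replacing row $q$ of $H$ by $\beta H$ is an invertible row operation over $\Lambda^{\rm f}$, whose inverse can be absorbed into $G$. This enlarges $\mathcal I$, a contradiction. We may thus assume that $H$ lies over $R$.

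*Now induct on the length of the middle list.* If $H=0$, take $G=0$. Otherwise choose a shortest path $u$ occurring in $H$, say in $H_{qp}$. Put
$$b=\tau'_u(A_{\bullet p}),\qquad\beta=\tau'_u(H_{\bullet p}).$$
Both columns lie over $R$, and $b=G\beta$ by minimality. If $k$ is the label of row $q$, then $\beta_q$ is a unit of $e_kRe_k$. Put $c=\beta_q^{-1}H_{q\bullet}$. Then
$$A-bc=G(H-\beta c).$$
Both $A-bc$ and $H-\beta c$ lie over $R$, and row $q$ of $H-\beta c$ is zero. By induction, $A-bc$ factors over $R$ through the list with position $q$ removed. Adding back $bc$ finishes the proof. ∎

## 5. Proofs of Theorems 2 and 3

Let $\epsilon_i\in\mathcal O$ correspond under $\Theta$ to a diagonal matrix unit with label $i$. Then $\operatorname{rk}\epsilon_i(B_j)=\delta_{ij}$. A composition series of $Y$ in $\mathcal W(Y)$ triangularizes the idempotent $\epsilon_i(Y)$. Taking traces gives
$$\operatorname{rk}\epsilon_i(Y)=m_i.$$

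**Proof of Theorem 2.** An idempotent matrix $E$ has constant rank $n\operatorname{rk}E(Y)$ near $Y^{\oplus n}$. This gives $\operatorname{rk}_nA\le n\rho_Y(A)$.

Represent $A$ on a wide open domain, and let $\mathcal N$ be a small Euclidean ball about $B_{n\mathbf m}$. By Lemma 3.3(b), each point of $\mathcal N$ is similar to $\Phi(T)$ for a small $T$ of level $n$. Also, $\mathcal N$ contains $\Phi(T)$ for all sufficiently small such $T$. So the largest rank of $A$ on $\mathcal N$ is $r_n(\Theta A)$.

This rank is attained on a dense subset of $\mathcal N$. Shrinking the off-diagonal blocks in a composition series shows that $Y^{\oplus n}$ is similar to a point of $\mathcal N$. Hence $\operatorname{rk}_nA=r_n(\Theta A)$.

A factorization of $\Theta A$ through $(k_1,\dots,k_l)$ gives, after padding by zeros, a factorization
$$A=GEH,\qquad E=\operatorname{diag}(\epsilon_{k_1},\dots,\epsilon_{k_l}).$$
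So $\rho_Y(A)\le\rho^\#(\Theta A)$. For large $n$, Proposition 4.1 now yields
$$n\rho^\#(\Theta A)=\operatorname{rk}_nA\le n\rho_Y(A)\le n\rho^\#(\Theta A).\qquad∎$$

The proof also shows that $\rho_Y(A)\in\gamma\mathbb Z$, and that $\rho_Y(A)=0$ only for $A=0$.

For the rest of this section let $g\ge2$. Then irreducible points are open and dense in every size.

**Lemma 5.1.** *Let $A,E$ be matrices over $\mathcal O$ with $E^2=E$ and $\operatorname{rk}E(Y)\le\rho_Y(A)$. There are polynomial matrices $G',H'$ such that $EG'AH'E+I-E$ is $Y$-full.*

*Proof.* By Theorem 2, for large $n$ there is an irreducible $X$ in a small ball about $Y^{\oplus n}$ with $\operatorname{rk}A(X)\ge\operatorname{rk}E(X)$. By Burnside's theorem, polynomial matrices take arbitrary values at $X$. Choose $G',H'$ with $G'(X)A(X)H'(X)=E(X)$. The stated matrix then equals $I$ at $X$, so it is $Y$-full by Theorem 2. ∎

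**Proof of Theorem 3.** Let $\mathcal O_\Sigma$ be the ring obtained from $\mathcal O$ by universally inverting the $Y$-full matrices. A block triangular matrix with $Y$-full diagonal blocks is $Y$-full. It follows that the elements $cM^{-1}b$ of $\mathcal O_\Sigma$ are closed under sums and products, and hence exhaust $\mathcal O_\Sigma$ [Coh, §7.1]. Thus $\mathcal M_Y$ is the image of $\mathcal O_\Sigma$ in $\mathcal P$.

For $u=cM^{-1}b$ with $M$ of size $k$, put
$$A=\begin{pmatrix}M&b\\c&0\end{pmatrix}.$$
Invertible row and column operations over $\mathcal O_\Sigma$ reduce $A$ to $I_k\oplus u$. By Theorem 2, for large $n$,
$$\operatorname{rk}u_n=n\,r(u),\qquad\text{where }r(u)=\rho_Y(A)-ks\in\gamma\mathbb Z.\tag{6}$$

*Universality.* Suppose $u$ maps to zero in $\mathcal P$. Then $\rho_Y(A)=ks$, so
$$A=\begin{pmatrix}G_1\\G_2\end{pmatrix}E\begin{pmatrix}H_1&H_2\end{pmatrix},\qquad E^2=E,\quad\operatorname{rk}E(Y)=ks.$$
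Since $M=G_1EH_1$, we have $\rho_Y(EH_1)\ge ks$. Lemma 5.1, applied to $EH_1$, makes the product
$$(EG'E+I-E)(EH_1H'E+I-E)$$
$Y$-full. Its second factor $N$ is then $Y$-full, and $E=EH_1H'EN^{-1}$ over $\mathcal O_\Sigma$.

The matrix $E'=E-EH_1M^{-1}G_1E$ satisfies $E'EH_1=0$. Hence $E'=E'E=0$. Therefore, in $\mathcal O_\Sigma$,
$$u=G_2EH_1M^{-1}G_1EH_2=G_2EH_2=0.$$
So $\mathcal O_\Sigma\cong\mathcal M_Y$.

*Semisimplicity.* For arbitrary $u$, take $A$ as above and an idempotent $E$ with $\operatorname{rk}E(Y)=\rho_Y(A)$. Let $N=EG'AH'E+I-E$ be given by Lemma 5.1. It commutes with $E$. Put $A^+=H'EN^{-1}EG'$. Then
$$EG'(AA^+A-A)=0.$$
At every large level, $EG'A$ and $A$ have the same rank. So $EG'$ is injective on the range of $A$, and $AA^+A=A$.

Since $A$ is equivalent to $I_k\oplus u$, it follows that $u\in u\mathcal M_Yu$. Thus $\mathcal M_Y$ is von Neumann regular. By (6), a family of nonzero orthogonal idempotents has at most $s/\gamma$ members. A regular ring with no infinite family of this kind is semisimple Artinian [Goo, Corollary 2.16].

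*Simplicity and size.* A central idempotent commutes with the coordinate functions. At each large level it is therefore scalar at generic points, and so equals $0$ or $I$. By (6), the same alternative holds at all large levels. Hence $\mathcal M_Y\cong\mathrm M_l(\mathbb D)$ for a skew field $\mathbb D$.

Every primitive idempotent $u$ has $r(u)=s/l$. This number is a multiple of $\gamma$ by (6), and it divides each $r(\epsilon_i)=m_i$. So $s/l=\gamma$. ∎

## 6. Proof of Theorem 4

We prove (a) and (c) together. Let $\theta$ be a finite, possibly empty, tuple of germs at $Y$. For $X\in\mathcal W(Y)$ write $\tilde X=(X,\theta(X))$. By Proposition 2.1, the morphisms $X\to X'$ are exactly the morphisms $\tilde X\to\tilde X'$.

**Lemma 6.1.** *If every $\tilde B_i$ is irreducible, then every jet of a formal germ at $Y$ is the jet of a polynomial in $x,\theta$.*

*Proof.* We claim that, for $X\in\mathcal W(Y)$, each $\tilde X$-invariant subspace $V$ is the kernel of a morphism from $X$ to a point of $\mathcal W(Y)$. Use induction on $\dim V$. The case $V=0$ is clear.

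Otherwise let $V_0\subset V$ be a minimal nonzero invariant subspace. By hypothesis, a composition series of $X$ in $\mathcal W(Y)$ is an ordinary composition series of $\tilde X$. By Jordan–Hölder, the restriction of $\tilde X$ to $V_0$ is isomorphic to some $\tilde B_i$. Thus $V_0$ is the image of a morphism $B_i\to X$, and $X/V_0\in\mathcal W(Y)$. Applying the induction hypothesis to $V/V_0$ proves the claim.

Consequently $f(X)$ preserves every $\tilde X$-invariant subspace, for every formal germ $f$. If $X$ has size $n$, apply this to $X^{\oplus n}$, acting on $\mathrm M_n(\mathbb C)$ by left multiplication. The unital algebra generated by $\tilde X$ is an invariant subspace containing $I$. It therefore contains $f(X)$.

By (F3) and multilinearity, the $L$-jet is determined by the values at finitely many points of $\mathcal W(Y)$. Take $X$ to be their direct sum. ∎

**Proof of (a).** Lemma 6.1 with empty $\theta$ gives 3⇒1, and 1⇒2 is trivial.

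Assume 2. By Theorem 1, every matrix in $\mathrm M_{d_i}(\mathbb C)$ equals $f(B_i)$ for some $f\in\mathcal O_Y^{\rm ua}$. Choose a polynomial $p$ with $p(Y)=f(Y)$. Since $B_i$ is a subquotient of $Y$ within $\mathcal W(Y)$, we get $p(B_i)=f(B_i)$. Thus $B_i$ generates $\mathrm M_{d_i}(\mathbb C)$ and is irreducible.

**Existence of $\theta$ in (c).** If $d_i>1$, then by (1) some component of $B_i$ is not scalar. In a generic basis, all its off-diagonal entries are nonzero. Indeed, any one such entry is nonzero in a suitable basis, and $\mathrm{GL}_{d_i}$ is irreducible.

Let $\theta_i$ be diagonal in this basis, with distinct eigenvalues. Its invariant subspaces are coordinate subspaces, so $(B_i,\theta_i)$ is irreducible. If $d_i=1$, take $\theta_i=0$. Lemma 6.1 now applies to $\theta=\Theta^{-1}(\bigoplus\theta_i)\in\mathcal O_Y^{\rm ua}$.

**The degree bound in (b) and (c).** Let $\mathcal F$ be the free algebra with one generator for each component of $\tilde Y$. Let $\mathfrak I$ be the ideal vanishing at $\tilde Y$, and let $\lambda$ be the length of $\tilde Y$. We use the classical Schreier-type basis of an ideal in a free algebra.

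Order words by length and then lexicographically. Call a word *standard* if it is not the leading word of an element of $\mathfrak I$. Standard words form a basis modulo $\mathfrak I$, are closed under taking prefixes, and have maximal length $\lambda$.

Let $\mathcal C$ be the set of nonstandard words whose proper prefixes are standard. These have length at most $\lambda+1$. For each $c\in\mathcal C$, choose $p_c\in\mathfrak I$ with leading word $c$.

Every word factors uniquely as $c_1\cdots c_kw$, with $c_j\in\mathcal C$ and $w$ standard. So the polynomials
$$p_{c_1}\cdots p_{c_k}w\tag{7}$$
form a basis of $\mathcal F$ with distinct leading words. Those with $k\ge1$ span $\mathfrak I$, whence $\mathfrak I=\sum_cp_c\mathcal F$. By induction, those with $k\ge L+1$ span $\mathfrak I^{L+1}$.

Every polynomial is therefore congruent modulo $\mathfrak I^{L+1}$ to one of degree at most
$$L(\lambda+1)+\lambda=(L+1)(\lambda+1)-1.$$
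Elements of $\mathfrak I^{L+1}$ have zero $L$-jet, because elements of $\mathfrak I$ take strictly block upper triangular values at the points in (F3). This proves the bound.

**Optimality in (b).** Let $Y$ be semisimple and $\theta$ empty. The finite-dimensional left module $\mathcal F/\mathfrak I^{L+1}$ has $L+1$ layers $\mathfrak I^k/\mathfrak I^{k+1}$. Each is a module over the semisimple algebra $\mathcal F/\mathfrak I$, and so is a direct summand of some $Y^{\oplus n}$.

Adding complementary summands produces a point of the form in (F4). Hence a polynomial with zero $L$-jet annihilates $\mathcal F/\mathfrak I^{L+1}$, and so lies in $\mathfrak I^{L+1}$.

Let $w$ be a standard word of length $\lambda$. Then $wx_1\in\mathcal C$. The word $u=(wx_1)^Lw$ has length $(L+1)(\lambda+1)-1$ and exactly $L$ factors from $\mathcal C$. By (7), it is not the leading word of an element of $\mathfrak I^{L+1}$. So no polynomial of smaller degree has the same $L$-jet as $u$. ∎

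**Example.** Let $Y$ be jointly nilpotent. Then $Y$ has the scalar point $0$ both as a submodule and as a quotient. So $0$ is the image of an endomorphism of $Y$, and it is the only brick. Hermite interpolation therefore holds at $Y$, although $Y$ is not semisimple unless it is zero.

At $Y=(E_{12},E_{11})$ the only brick is reducible, so interpolation fails, as Agler and McCarthy found. By Theorem 1, the germ algebra at this point is the algebra of $2\times2$ matrices over the germs at the origin in five variables.
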